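\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=2.6cm]{geometry}
\usepackage{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathrm{E}}
\newcommand{\p}[1]{\mathrm{P}\left[#1\right]}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}

\begin{document}
\title{How Competent Must Voters Be to Withstand\\ a Social Media Platform?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask when a social media platform that sends private messages to sincere voters can make its preferred alternative win in every state. Gradwohl, Heller, and Hillman showed that it can if all voters have accuracy at most $2/3$, and that it cannot if all have accuracy above $\sqrt2/2$. We give a complete answer in terms of the average accuracy and a lower and an upper bound on accuracies: for every value of these three numbers, we determine whether all, some, or none of the corresponding electorates can be manipulated. In particular, one explicit signal manipulates every electorate whose average accuracy is at most $(3-\ln 2)/4\approx0.577$, and this constant is best possible. We extend the analysis to arbitrary priors, supermajority rules, and correlated messages.
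\end{abstract}

\section{Introduction}\label{sec:intro}

Condorcet's jury theorem does not require every voter to be competent. A large electorate of independently informed voters chooses the better of two alternatives as long as the \emph{average} voter is right more often than not \citep{grofman1983,boland1989}. How competence is distributed does not matter.

The theorem can fail when voters also receive information from an interested party. \citet{ghh2022}, henceforth GHH, study a social media platform that commits to a rule for sending private messages to Bayesian voters.\footnote{A later version appeared as \citet{ghh2025}. Our comparisons and the numbering of results refer to the 2022 version.} They analyze in detail electorates with two levels of accuracy. For general electorates they obtain two sufficient conditions (their Proposition 4). The platform can make its preferred alternative win in both states if every voter's accuracy is at most $2/3$, and it cannot if every voter's accuracy exceeds $\sqrt2/2$. Neither condition applies to an electorate that contains both poorly informed and well informed voters.

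In this paper we determine what replaces Condorcet's condition on average competence when such a platform is present. Our main result, Theorem~\ref{thm:main}, takes any interval of accuracies and any average, and states exactly when all the corresponding electorates are manipulable and exactly when none is. The two conditions of GHH are its extreme cases.

We first illustrate the issues and summarize the results. Section~\ref{sec:lit} reviews related work, and Section~\ref{sec:model} sets out the model. Section~\ref{sec:results} contains the main results, Section~\ref{sec:ext} extends them, and Section~\ref{sec:conc} concludes.

\subsection{Illustrative Example}

One of two alternatives, A or B, is better, and each is equally likely to be the better one. A voter's accuracy is the probability that her own information points to the better alternative. The platform wants A to win, and indifferent voters vote for A.

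\paragraph{A Well Informed Electorate That Is Manipulable}
Suppose all voters have accuracy 70\%. As in GHH, let the platform send each of them an independent message whose accuracy is also 70\%. A voter then votes for B only if both her sources favor B. Even when B is better, it receives only $70\%\times70\%=49\%$ of the votes.

\paragraph{A Less Informed Electorate That Is Not}
Now suppose that one fifth of the voters have accuracy 50\%, two fifths have accuracy 60\%, and two fifths have accuracy 67\%. The average is 60.8\%. Say that a message has strength $x$ if it is $x$ times as likely when A is better as when B is better. When B is better, the fraction of its recipients who vote for A is a step function of $x$, with the following steps:
\[
\begin{array}{l|ccccc}
\text{strength }x&33/67&2/3&1&3/2&67/33\\\hline
\text{fraction voting for A}&0.132&0.292&0.492&0.732&1
\end{array}
\]
The fraction never exceeds $\frac{33}{67}x$. When B is better, the average strength of the messages sent is at most 1. So A receives at most $33/67\approx49.3\%$ of the votes, whatever the platform does. These voters are all less informed than those in the first electorate, and they are protected by their diversity.

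\paragraph{One Signal for Many Electorates}
There is a limit to this protection. Let the platform draw, separately for each voter, a number $U$ uniformly from $[0,1]$. If A is better, it shows her $U$. If B is better, it shows her $U$ with probability $2^{-U}$, and otherwise tells her that B is better. We will see that this rule makes A win in \emph{every} electorate whose average accuracy is at most 57.6\%.

\subsection{General Electorates}

We begin with the average accuracy $\mu$ alone (Proposition~\ref{prop:mean}). Every electorate with $\mu\le(3-\ln2)/4$ is manipulable, none with $\mu>3/4$ is, and both kinds exist for each $\mu$ in between.

We then suppose that accuracies also lie in a given interval $[q_\ell,q_h]$. Theorem~\ref{thm:main} provides three explicit thresholds. If $q_h>2/3$, a non-manipulable electorate exists exactly when $\mu_1<\mu<\mu_2$. In all other cases a single signal manipulates all the electorates at once. A manipulable electorate exists exactly when $\mu\le\mu_3$. As a corollary, we find all the intervals of accuracies that guarantee manipulability, some of which extend above $2/3$.

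The theorem rests on two results that hold for every prior and every voting quota. The first gives the smallest vote share to which an electorate can hold the platform. The second shows that the largest vote share is attained by one of three electorates, each with at most two accuracy levels. Finally, we find the exact cost to the platform of using few messages, and its exact probability of winning when it can correlate messages across voters.

\section{Related Literature}\label{sec:lit}

The model is that of GHH. They discovered that heterogeneity can protect an electorate, and that manipulability is not monotone in accuracy. The bound $3/4$ in Proposition~\ref{prop:mean} is implicit in their analysis of strongly targeted signals (their Section 5.3). Like them, we assume sincere voting. For persuasion of strategic voters, see \citet{heese2021}.

For a known electorate, the platform's problem is solved by the concavification method of \citet{kg2011}. The reduction of a heterogeneous audience to one distribution of thresholds is also familiar; see, for example, \citet{gitmez2022}. We claim no novelty for this step (Lemma~\ref{lem:cav}). Our question is how the resulting value varies over electorates.

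That question is related to robust persuasion. \citet{hu2021} study a maxmin sender who has limited knowledge of a receiver's source of private information. \citet{sapiro2021} studies a sender who knows only the mean and the bounds of a receiver's preference cutoff. He uses the minimax theorem as we do in Lemma~\ref{lem:minimax}, and obtains uniform distributions of the kind found by \citet{myerson1993}. In our model thresholds come from symmetric signals, so every group of voters with a high threshold is accompanied by a group with a low one. Handling this constraint is the main work in Lemmas~\ref{lem:lines} and~\ref{lem:top}.

When the platform's bad news is conclusive, its problem has the form of monopoly pricing. The signal in Proposition~\ref{prop:mean} is the counterpart of the random price used by a seller who knows only the mean valuation \citep{carrasco2018}. The matching electorate is built from the unit-elastic distribution that appears there and in \citet{roesler2017}. Proposition~\ref{prop:k} is similarly related to robust pricing with finite menus \citep{wang2023}. The analogy does not yield Theorem~\ref{thm:main}, in which inconclusive bad news is essential. Last, our description of correlated messages by lotteries over population distributions follows \citet{arieli2022}.

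\section{Model}\label{sec:model}

A continuum of voters chooses between policies $A$ and $B$. Policy $A$ is better in state $\theta_A$, and $B$ is better in state $\theta_B$. Each voter observes an exogenous binary signal that matches the state with probability $q$, her \emph{accuracy}, which she knows. An \emph{electorate} is any distribution $F$ of accuracies on $[\frac12,1]$. We write $\mu$ for its mean and $\eps=1-\mu$ for the average error. The \emph{odds} of a voter with accuracy $q$ are $q/(1-q)\in[1,\infty]$.

A designer (the platform) commits to a \emph{signal}, which specifies a distribution of messages in each state. Each voter privately receives one draw. Given the state, all draws and all exogenous signals are independent. A voter votes for $A$ iff her posterior on $\theta_A$ is at least $\frac12$.

The prior odds of $\theta_A$ are $\kappa>0$, and $A$ is chosen iff its vote share is at least a quota $\tau\in(0,1)$. A signal is \emph{optimal} for $F$ if it causes $A$ to be chosen in both states, and $F$ is \emph{manipulable} if it has an optimal signal. The \emph{baseline} is the setting of GHH, in which $\kappa=1$ and $\tau=\frac12$.

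For $\frac12\le q_\ell<\mu<q_h\le1$, let $\cF=\cF(q_\ell,\mu,q_h)$ be the set of electorates with mean $\mu$ and support in $[q_\ell,q_h]$. We denote the odds at the endpoints by
\[
a=\frac{q_\ell}{1-q_\ell},\qquad b=\frac{q_h}{1-q_h},
\]
with the convention $1/\infty=0$.

\section{Results}\label{sec:results}

\subsection{Preliminaries}

Let $X$ be the likelihood ratio in favor of $\theta_B$ of a random voter's exogenous signal. In state $\theta_B$, a voter with accuracy $q$ and odds $r$ has $X=r$ with probability $q$ and $X=1/r$ with probability $1-q$. Define
\[
G(x)=G_F(x)=\p{X\le x\mid\theta_B},\qquad x\in[0,\infty).
\]
Let $M$ be the posterior odds of $\theta_A$ given the designer's message alone. The voter votes for $A$ iff $M\ge X$. Hence the vote share of $A$ in state $\theta_B$, which we call the designer's \emph{share}, is $\E[G(M)]$. Here and below, expectations are conditional on $\theta_B$.

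Every signal satisfies $\E[M]\le\kappa$. Conversely, any distribution $\pi$ on $[0,\infty)$ with mean at most $\kappa$ comes from a signal. In $\theta_B$, draw the message from $\pi$. In $\theta_A$, draw it from the measure $(m/\kappa)\pi(dm)$, and reveal the state with the remaining probability. The designer's best share is therefore
\[
V_F(\kappa)=\sup\{\E[G(M)]:M\ge0,\ \E[M]\le\kappa\}.
\]
The vote share of $A$ in $\theta_A$ is at least its vote share in $\theta_B$, because voters choose $A$ when a likelihood ratio in favor of $\theta_A$ reaches a cutoff. So a signal is optimal iff its share is at least $\tau$.

\begin{lemma}\label{lem:cav}
The supremum $V_F(\kappa)$ is attained by a signal with at most two messages, and
\[
V_F(\kappa)=\min\{L(\kappa):L\text{ is affine and }L\ge G\text{ on }[0,\infty)\}.
\]
In particular, $F$ is manipulable iff $V_F(\kappa)\ge\tau$.
\end{lemma}

\begin{proof}
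The distributions on $[0,\infty)$ with mean at most $\kappa$ form a weakly compact set. Since $G$ is bounded and upper semicontinuous, the share is upper semicontinuous on this set, so the supremum is attained. Any affine $L\ge G$ is nondecreasing, and hence $\E[G(M)]\le L(\kappa)$. The function $V_F$ is concave and at least $G$, so its supporting line $L$ at $\kappa$ attains the minimum.

For a maximizer $M$ we have $G(M)=L(M)$ almost surely. If $L$ is constant, then $G(\kappa)=L(\kappa)$ by monotonicity, and the uninformative signal is a maximizer. Otherwise $\E[M]=\kappa$, so $G$ and $L$ agree at some points $m_0\le\kappa\le m_1$. The distribution on $\{m_0,m_1\}$ with mean $\kappa$ is then a maximizer.
\end{proof}

For $\kappa=1$ and a homogeneous electorate with accuracy $q$ and odds $r$, the relevant signals are $M\in\{0,r\}$ and $M\in\{1/r,r\}$. Their shares are $(1-q)/q$ and $1-q^2$. This recovers the following part of Corollary 1 of GHH.

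\begin{fact}\label{fact:hom}
In the baseline, a homogeneous electorate is manipulable iff $q\le\sqrt2/2$.
\end{fact}

The next lemma shows that the designer sometimes does not need to know the electorate.

\begin{lemma}\label{lem:minimax}
If every electorate in $\cF$ is manipulable, then one signal is optimal for all of them.
\end{lemma}

\begin{proof}
We use the following case of the minimax theorem of \citet{fan1953}. If $\Pi$ is compact and convex, $Y$ is convex, and $f:\Pi\times Y\to\mathbb R$ is affine in each argument and upper semicontinuous in the first, then $\max_\Pi\inf_Yf=\inf_Y\max_\Pi f$. Apply this to the share $\int G_F\,d\pi$, with $Y=\cF$ and with $\Pi$ the compact set from the proof of Lemma~\ref{lem:cav}.
\end{proof}

\begin{remark}
Tie-breaking matters only when $V_F(\kappa)=\tau$. For $\gamma>1$, replace $M$ by $\gamma M$ with probability $1/\gamma$ and by $0$ otherwise. At least a fraction $\E[G(M)]/\gamma$ of the voters then strictly prefer $A$ in state $\theta_B$.
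\end{remark}

\subsection{Average Accuracy}\label{sec:mean}

In this section accuracies are unrestricted and $\kappa=1$. For $R>1$, define the signal $s_R$ as follows. For each voter, draw $x\in[1,R]$ with density $1/(x\ln R)$. In $\theta_A$, send $x$. In $\theta_B$, send $x$ with probability $1/x$ and send $0$ otherwise. Each message then equals the odds $M$ that it induces. The signal in the introduction is $s_2$.

\begin{proposition}\label{prop:mean}
Consider the baseline, and let $\mu^*=(3-\ln2)/4$.
\begin{enumerate}
\item If $\mu\le\mu^*$, then $s_2$ is optimal for every electorate with mean $\mu$.
\item If $\mu>3/4$, then no electorate with mean $\mu$ is manipulable.
\item If $\mu^*<\mu\le3/4$, then some electorates with mean $\mu$ are manipulable and some are not.
\end{enumerate}
\end{proposition}

\begin{proof}
For a voter with accuracy $q$, the expectation of $\min\{1,1/X\}$ is $2(1-q)$. Thus
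\begin{equation}\label{eq:id}
\int_1^\infty\frac{G(x)}{x^2}\,dx=\E[\min\{1,1/X\}]=2\eps.
\end{equation}
\begin{enumerate}
\item Since $G\le1$, the share of $s_R$ is
\begin{equation}\label{eq:sR}
\frac1{\ln R}\int_1^R\frac{G(x)}{x^2}\,dx\ \ge\ \frac{2\eps-1/R}{\ln R}.
\end{equation}
For $R=2$, the right-hand side is at least $\frac12$ iff $\mu\le\mu^*$.
\item By Markov's inequality and \eqref{eq:id}, every share is at most $2\eps<\frac12$.
\item Let a fraction $2\eps$ of the voters have accuracy $\frac12$ and the rest accuracy $1$. The mean is $\mu$, and the uninformative signal has share $2\eps\ge\frac12$.

For the other direction, take $R\in(1,e)$. Let a fraction $(1-\ln R)/R$ of the voters have accuracy $\frac12$, and let the odds of the rest have density $(1+r)/(Rr)$ on $(1,R]$. The total mass is 1. Then $G(x)=x/R$ on $[1,R]$, while $G(x)=(\ln Rx)^+/R\le x/R$ for $x<1$. By Lemma~\ref{lem:cav}, $V_F(1)\le1/R$. By \eqref{eq:id}, the mean is $1-(1+\ln R)/(2R)$, which tends to $\mu^*$ as $R\downarrow2$. Choose $R>2$ so that this mean is below $\mu$, and mix in voters of accuracy 1 until it equals $\mu$. Doing so only lowers $G$. \qedhere
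\end{enumerate}
\end{proof}

\subsection{General Bounds on Accuracies}\label{sec:general}

We now turn to the set $\cF(q_\ell,\mu,q_h)$. In order to state the result, define for $R\ge2$
\[
\varphi(R)=\frac12+\frac{a-1}{2a(R-1)},\qquad
\psi(R)=\begin{cases}
q_\ell&\text{if }R\le a,\\[2pt]
q_\ell+q_\ell\,\dfrac{R/a-1-\ln(R/a)}{2(R-1)}&\text{if }R>a,
\end{cases}
\]
and for $r\in[1,b]$
\[
\Delta(r)=b^2-3b+1+\frac1r+\ln\frac br
\]
(with $\Delta=\infty$ if $b=\infty$). For finite $b$, the function $\Delta$ is strictly decreasing, with $\Delta(1)=(b-1)(b-2)+\ln b$ and $\Delta(b)=(b-1)(b^2-2b-1)/b$. So if $2<b<1+\sqrt2$, that is, if $\frac23<q_h<\frac{\sqrt2}2$, it has a unique root $\rho\in(1,b)$. The three thresholds are
\[
\mu_1=\inf_{2<R<b}\max\{\varphi(R),\psi(R)\},\qquad
\mu_2=\begin{cases}
\dfrac{b-1/\rho}{2(b-1)}&\text{if }q_h<\frac{\sqrt2}2,\\[8pt]
q_h&\text{otherwise,}
\end{cases}
\]
\[
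\mu_3=\max\left\{\frac{\sqrt2}2,\ \ q_\ell+\Big(1-\frac a2\Big)\Big(1-\frac{q_\ell}{q_h}\Big)\right\},
\]
where $\mu_1$ and $\mu_2$ are defined only for $q_h>\frac23$.

\begin{theorem}\label{thm:main}
Consider the baseline, and let $\frac12\le q_\ell<\mu<q_h\le1$.
\begin{enumerate}
\item $\cF$ contains a non-manipulable electorate iff $q_h>\frac23$ and $\mu_1<\mu<\mu_2$. In all other cases, one signal is optimal for every electorate in $\cF$.
\item $\cF$ contains a manipulable electorate iff $\mu\le\mu_3$.
\end{enumerate}
\end{theorem}

Table~\ref{tab} gives some values. The role of $\mu_2$ is visible in the last row. When $q_h$ is between $2/3$ and $\sqrt2/2$, an average close to $q_h$ forces the electorate to be nearly homogeneous, and such electorates are manipulable. So manipulation is guaranteed for low and for high averages, but not for intermediate ones.

\begin{table}[ht]
\centering
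\caption{The thresholds of Theorem~\ref{thm:main}, rounded to three decimals}\label{tab}
\smallskip
\begin{tabular}{ccc}
\toprule
$[q_\ell,q_h]$&All are manipulable&None is manipulable\\\midrule
$[0.50,1]$&$\mu\le0.577$&$\mu>0.750$\\
$[0.55,1]$&$\mu\le0.590$&$\mu>0.725$\\
$[0.60,0.80]$&$\mu\le0.625$&$\mu>0.707$\\
$[0.50,0.68]$&$\mu\le0.577$ or $\mu\ge0.675$&never\\\bottomrule
\end{tabular}
\end{table}

We derive the theorem from two lemmas, which determine the lowest and the highest value of $V_F(\kappa)$ over $\cF$ for every $\kappa$. Let
\[
D=1-(1+a)\eps=(1+a)(\mu-q_\ell)>0.
\]
Call a line $L(x)=t+sx$, with $t\ge0$ and $s>0$, \emph{admissible} if
\begin{align}
L(b)&\ge1,\tag{C1}\\
L(1/a)&\ge\eps,\tag{C2}\\
a\int_a^b\frac{(1-L(r))^+}{r^2}\,dr&\le D,\tag{C3}\\
\int_a^b\min\{\eps,L(1/r)\}\,dr&\ge D.\tag{C4}
\end{align}
If $b=\infty$, the left-hand sides of (C1) and (C4) are infinite.

\begin{lemma}\label{lem:lines}
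A line with $t\ge0$ and $s>0$ satisfies $L\ge G_F$ for some $F\in\cF$ iff it is admissible. Consequently, for every $\kappa>0$,
\[
\inf_{F\in\cF}V_F(\kappa)=\inf\{L(\kappa):L\text{ is admissible}\}.
\]
\end{lemma}

Roughly, (C3) says that the electorate has enough accuracy to keep its skeptical voters from being converted cheaply. Conditions (C2) and (C4) say that it can do so without making the supporters of $A$ too cheap to retain. The proof is in Appendix~\ref{app:lines}.

For the second lemma, let $\omega=\mu/(1-\mu)$, and let $F_0$ be the homogeneous electorate with accuracy $\mu$. For $u<\omega<w$, let $F_{u,w}$ be the electorate with mean $\mu$ whose voters have odds $u$ or $w$.

\begin{lemma}\label{lem:top}~
\begin{enumerate}
\item For every $\kappa>0$, the maximum of $V_F(\kappa)$ over $\cF$ is attained by $F_0$, by $F_{a,b}$, or (only when $a<\kappa<\omega$) by $F_{\kappa,b}$.
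\item In the baseline, if $F_0$ is not manipulable, then $F_{a,b}$ is manipulable iff $G_{F_{a,b}}(a)\ge a/2$.
\end{enumerate}
\end{lemma}

Thus, with a uniform prior, the most vulnerable electorate is either homogeneous or as polarized in accuracy as possible. The proof is in Appendix~\ref{app:top}. We now prove the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For part 2, note that $G_{F_{a,b}}(a)=1-q_h(\mu-q_\ell)/(q_h-q_\ell)$. This is at least $a/2$ iff $\mu\le q_\ell+(1-a/2)(1-q_\ell/q_h)$. Now apply Lemma~\ref{lem:top} and Fact~\ref{fact:hom}.

The second sentence of part 1 follows from the first and Lemma~\ref{lem:minimax}. We prove the first in four steps. Let
\[
L_R(x)=\frac12+\frac{x-1}{2(R-1)}
\]
be the line through $(1,\frac12)$ and $(R,1)$.

\emph{Step 1: $\cF$ contains a non-manipulable electorate iff some $L_R$ with $2<R<b$ satisfies (C2)--(C4) strictly.}
By Lemma~\ref{lem:lines}, such an electorate exists iff some admissible $L$ has $L(1)<\frac12$. Raise such a line by a constant until it passes through $(1,\frac12)$. The new line is positive at $0$ and above $1$ at $b$, so it is $L_R$ for some $R\in(2,b)$. Condition (C2) becomes strict. The integral in (C3) either falls or was already $0<D$. The integral in (C4) either rises, or is infinite, or already equals $\eps(b-a)$, which exceeds $D$ because $\mu<q_h$. Conversely, if $L_R$ satisfies the strict inequalities, then lowering it by a small constant gives an admissible line.

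In particular, $b>2$ is necessary. We assume this from now on.

\emph{Step 2: Rewriting the conditions.}
We have $L_R(1/a)=1-\varphi(R)$. For $R\le b$, the left-hand side of (C3) for $L_R$ is $(1+a)(\psi(R)-q_\ell)$. So (C2) and (C3) are strict iff $\mu>\max\{\varphi(R),\psi(R)\}$. If $b=\infty$, then (C4) is always strict and $\mu_2=1$, so we are done.

Let $b<\infty$, and define
\[
\Phi_R(y)=\int_1^b\min\{y,L_R(1/r)\}\,dr+2y-1.
\]
Given (C2), condition (C4) is strict iff $\Phi_R(\eps)>0$. The function $\Phi_R(y)$ is continuous, nondecreasing in $R$, and strictly increasing in $y$. Direct integration gives
\begin{equation}\label{eq:Phi}
\Phi_b\big(L_b(1/r)\big)=\frac{\Delta(r)}{2(b-1)},\qquad r\in[1,b].
\end{equation}
If $b<1+\sqrt2$, the zero of $\Phi_b$ is therefore $L_b(1/\rho)=1-\mu_2$. If $b\ge1+\sqrt2$, then $L_b(1/b)=\frac{b-1}{2b}\ge\frac1{1+b}$, and so $\Phi_b(\frac1{1+b})=0$. In both cases,
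\begin{equation}\label{eq:mu2}
\Phi_b(1-y)>0\iff y<\mu_2.
\end{equation}
Since $\Phi_R\le\Phi_b$, this shows that $\mu_1<\mu<\mu_2$ is necessary.

\emph{Step 3: If $\max\{2,a\}<R\le b$ and $\varphi(R)\le\psi(R)$, then $\Phi_R(1-\psi(R))>0$.}
Put $y=1-\psi(R)$ and $s=1/(2(R-1))$. The definition of $\psi$ gives
\begin{equation}\label{eq:tight}
1-(1+a)y=s\big(R-a-a\ln(R/a)\big)=\int_a^Rs\ln(R/r)\,dr.
\end{equation}
Hence $(1+a)y=L_R(a)+as\ln(R/a)$. Since $L_R(a)\ge\frac12=s(R-1)\ge s\ln(R/a)$, we get $y\ge s\ln(R/a)$. Also $L_R(1/a)\ge y$, because $\varphi(R)\le\psi(R)$. As a function of $r\ge1$, $s\ln(R/r)$ falls at least as fast as $L_R(1/r)$. Therefore $s\ln(R/r)\le\min\{y,L_R(1/r)\}$ on $[a,R]$, with strict inequality near $R$. On $[1,a]$ the minimum equals $y$. By \eqref{eq:tight},
\[
\Phi_R(y)>(a-1)y+\big(1-(1+a)y\big)+2y-1=0.
\]

\emph{Step 4: Sufficiency.}
Suppose $\mu_1<\mu<\mu_2$. Choose $R_0\in(2,b)$ with $\max\{\varphi(R_0),\psi(R_0)\}<\mu$. Let $R$ be the largest number in $(R_0,b]$ such that $\psi<\mu$ on $[R_0,R)$. Since $\varphi$ is nonincreasing, $\varphi<\mu$ on $[R_0,R]$. If $R=b$, then $\Phi_R(\eps)>0$ by \eqref{eq:mu2}. Otherwise $\psi(R)=\mu>q_\ell$, so $R>a$, and $\Phi_R(\eps)>0$ by Step 3. In either case, $L_{R'}$ satisfies (C2)--(C4) strictly for $R'$ slightly below $R$.
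\end{proof}

Letting the average vary gives the exact form of the sufficient condition of GHH.

\begin{corollary}\label{cor:support}
Consider the baseline, and let $q_\ell<q_h$. Every electorate with support in $[q_\ell,q_h]$ is manipulable iff $q_h\le\frac23$ or $\Delta(a)\le0$.
\end{corollary}

\begin{proof}
If $q_h>\sqrt2/2$, then $\Delta(a)>0$, and the homogeneous electorate with accuracy $q_h$ is not manipulable. Otherwise the homogeneous electorates at both endpoints are manipulable, and Theorem~\ref{thm:main} applies to all other electorates. This settles the case $q_h\le\frac23$.

Let $\frac23<q_h\le\sqrt2/2$. We have $\mu_1\ge q_\ell$. We also have $\mu_2\le q_h$, by \eqref{eq:mu2} and $\Phi_b(\frac1{1+b})\le0$. So a non-manipulable electorate exists iff $\mu_1<\mu_2$. By \eqref{eq:Phi} and \eqref{eq:mu2}, $\varphi(b)<\mu_2$ iff $\Delta(a)>0$. If $\Delta(a)\le0$, then $\mu_1\ge\varphi(b)\ge\mu_2$. If $\Delta(a)>0$, then $\psi(b)<\mu_2$ as well, either because $\psi(b)<\varphi(b)$ or by Step 3. Hence $\mu_1\le\max\{\varphi(b),\psi(b)\}<\mu_2$.
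\end{proof}

For example, every electorate with accuracies between 63\% and 68\% is manipulable.

\section{Extensions}\label{sec:ext}

\subsection{Priors, Supermajorities, and Asymmetric Signals}

Lemmas~\ref{lem:cav}--\ref{lem:top} settle the question of Theorem~\ref{thm:main} for every prior and quota. All electorates in $\cF$ are manipulable iff $L(\kappa)\ge\tau$ for every admissible line. Some electorate is manipulable iff one of the three in Lemma~\ref{lem:top} is.

When $\kappa=1$ and only the average is given, the answer has a closed form. It remains valid if exogenous signals are neither binary nor symmetric, provided they are conditionally independent. In that case a voter's accuracy is her ex ante probability of voting correctly without the designer.

\begin{proposition}
Let $\kappa=1$ and $\tau\in[\frac12,1)$, and allow arbitrary exogenous signals. Every electorate with average accuracy $\mu$ is manipulable iff $\mu\le1-\tau(1-\ln\tau)/2$, in which case $s_{1/\tau}$ is optimal for all of them. Some such electorate is manipulable iff $\mu\le1-\tau/2$.
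\end{proposition}

\begin{proof}
For any exogenous signals,
\[
2\eps=\p{X\le1\mid\theta_B}+\p{X>1\mid\theta_A}=\E[\min\{1,1/X\}],
\]
so \eqref{eq:id} holds. Repeat the proof of Proposition~\ref{prop:mean}, with $R=1/\tau$ in \eqref{eq:sR} and $R\downarrow1/\tau$ in part 3.
\end{proof}

\subsection{Signals with Few Messages}

Two messages suffice for a designer who knows the electorate. The signal $s_2$, in contrast, uses a continuum. The next result shows exactly what is lost by using fewer.

\begin{proposition}\label{prop:k}
Consider the baseline, and let $k\ge2$. Some signal with at most $k$ messages is optimal for every electorate with mean $\mu$ iff
\[
\mu\le\mu^{(k)}\equiv\frac{3-k(2^{1/k}-1)}4.
\]
\end{proposition}

Thus $\mu^{(2)}\approx0.543$ and $\mu^{(3)}\approx0.555$, and $\mu^{(k)}$ increases to $\mu^*$ without reaching it.

\begin{proof}
Let $\gamma=2^{1/k}$. Modify $s_R$ by drawing $x$ uniformly from $\{\gamma,\dots,\gamma^{k-1}\}$. Since $G$ is nondecreasing, the share is
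\[
\frac1{k-1}\sum_{j=1}^{k-1}\frac{G(\gamma^j)}{\gamma^j}\ \ge\ \frac1{(k-1)(\gamma-1)}\int_1^{\gamma^{k-1}}\frac{G(x)}{x^2}\,dx\ \ge\ \frac{2\eps-\gamma/2}{(k-1)(\gamma-1)}.
\]
The last expression is at least $\frac12$ iff $\mu\le\mu^{(k)}$.

Conversely, let $\mu>\mu^{(k)}$, and fix a signal with at most $k$ messages. Some value of $M$ is at most 1, so $M$ has $n\le k-1$ values $x_1<\dots<x_n$ in $(1,2)$. Set $x_0=1$ and $x_{n+1}=2$. For $j=0,\dots,n$, choose $y_j\in(x_j,x_{j+1})$, and include enough voters with odds $y_j$ to make $\p{X=y_j\mid\theta_B}=(x_{j+1}-x_j)/2$. These probabilities sum to $\frac12$. The same voters give
\[
G(1/y_j)=\sum_{i\ge j}\frac{x_{i+1}-x_i}{2y_i}\le\frac1{2y_j}.
\]
Their total mass is thus below 1. Let the remaining voters have accuracy $\frac12$.

Now $G(m)\le m/2$ for $m<1$ and for $m\ge2$, and $G(x_j)=x_j/2$ for $j=0,\dots,n$. So the share of the signal is at most $\E[M]/2\le\frac12$. As $y_j\downarrow x_j$ for all $j$, twice the average error tends by \eqref{eq:id} to
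\[
\frac12+\frac12\sum_{j=0}^n\Big(\frac{x_{j+1}}{x_j}-1\Big)\ \ge\ \frac{1+k(\gamma-1)}2=2(1-\mu^{(k)}).
\]
The inequality is that of the arithmetic and geometric means, applied to the $n+1$ ratios together with $k-n-1$ ones. We can therefore make the mean smaller than $\mu$. Mixing in voters of accuracy 1 raises it to $\mu$ and pushes the share strictly below $\frac12$.
\end{proof}

\subsection{Correlated Messages}

So far messages have been conditionally independent. A \emph{correlated scheme} specifies, for each state, a lottery over distributions $\nu$ of messages. Once $\nu$ is drawn, each voter receives an independent draw from $\nu$. She knows the scheme, but sees only her own message. This includes both social media, where the lotteries are degenerate, and traditional media, where each $\nu$ is a point mass. Define
\[
c(F)=\inf\{x>0:V_F(x)\ge\tau\},
\]
with $c(F)=\infty$ if the set is empty.

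\begin{proposition}\label{prop:corr}
The largest probability with which a correlated scheme makes $A$ win in state $\theta_B$ is $\min\{1,\kappa/c(F)\}$. It is attained by a scheme under which $A$ always wins in state $\theta_A$.
\end{proposition}

\begin{proof}
Write $c=c(F)$. A single voter's message is a signal, so $\E[\int M\,d\nu]\le\kappa$. If $A$ wins in $\theta_B$ under $\nu$, then $V_F(\int M\,d\nu)\ge\int G(M)\,d\nu\ge\tau$, and so $\int M\,d\nu\ge c$. Markov's inequality gives the upper bound.

The function $V_F$ is nondecreasing and concave, and hence continuous on $(0,\infty)$. If $c\le\kappa$, then $F$ is manipulable. If $c=\infty$, full disclosure attains the bound. Otherwise, in state $\theta_B$, reveal the state to everyone with probability $1-\kappa/c$. Absent this announcement, the odds of $\theta_A$ are $c$. Since $V_F(c)\ge\tau$, some conditionally independent signal then makes $A$ win in both states.
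\end{proof}

In particular, correlation does not enlarge the set of electorates in which $A$ can be made to win with certainty, so Theorem~\ref{thm:main} holds for correlated schemes as well. Correlation does give the designer a substantial chance of winning against other electorates.

\begin{corollary}
Consider the baseline, with $\frac12<\mu<\frac34$, and let $\delta=3-4\mu$. For every electorate with mean $\mu$, some correlated scheme makes $A$ win always in state $\theta_A$, and with probability at least $(1-\delta)/\ln(1/\delta)$ in state $\theta_B$. For $\mu\ge0.7$, this bound is best possible.
\end{corollary}

\begin{proof}
Let $R=1/\delta$ and $c_0=R\ln R/(R-1)>1$. Let $M$ have density $c_0/(x^2\ln R)$ on $[1,R]$, so that $\E[M]=c_0$. As in \eqref{eq:sR}, $\E[G(M)]\ge c_0(2\eps-\delta)/\ln R=\frac12$. Hence $c(F)\le c_0$, and Proposition~\ref{prop:corr} gives the bound.

If $\mu\ge0.7$, then $R\ge5$, and so $2c_0+\ln R\le\frac72\ln R\le R+1$. Let $L$ be the line through $(c_0,\frac12)$ and $(R,1)$, with slope $s=1/(2(R-c_0))$. Then $L(0)=s(R-2c_0)>0$ and $L(1)\ge s\ln R$. Take $a=1$ and $b=\infty$. The integral in (C3) equals $s(R-1-\ln R)=(1-\delta)/2=D$. It follows that $2\eps=1-D=L(1)+s\ln R\le2L(1)$, which is (C2). By Lemma~\ref{lem:lines}, some electorate with mean $\mu$ has $V_F\le L$, and hence $c(F)\ge c_0$.
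\end{proof}

For example, with an average accuracy of 74\%, the designer can always elect the inferior policy with probability above 29\%.

\section{Conclusion}\label{sec:conc}

Without a platform, a large electorate chooses correctly once its average accuracy exceeds $1/2$. With a platform, an average above $(3-\ln2)/4$ is necessary for avoiding certain manipulation, and an average above $3/4$ is sufficient. In between, the distribution of accuracy decides. We have determined exactly how these thresholds move when accuracies are confined to any interval. Whenever the average and the interval guarantee that manipulation is possible, the platform needs to know nothing else about the voters.

All of our results assume that voters vote sincerely and do not share their messages. It would be interesting to know how the thresholds change when voters communicate before the election.

\appendix
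\section{Appendix: Proof of Lemma \ref{lem:lines}}\label{app:lines}

\paragraph{Necessity}
Consider voters with a single accuracy $q$ and finite odds $y\in[a,b]$. For $r>a$, the value $1-G(r)$ is $q$ if $r<y$ and $0$ otherwise, and $G(1/r)$ is $1-q$ if $r\le y$ and $0$ otherwise. Hence both $a\int_a^b(1-G(r))r^{-2}\,dr$ and $\int_a^bG(1/r)\,dr$ equal
\[
\frac{y-a}{1+y}=1-(1+a)(1-q).
\]
For the first integral this remains true when $q=1$. Averaging over $F\in\cF$ gives
\begin{equation}\label{eq:two}
a\int_a^b\frac{1-G(r)}{r^2}\,dr=D,\qquad\text{and, if }b<\infty,\qquad\int_a^bG(1/r)\,dr=D.
\end{equation}
Moreover, $G(1/a)\ge\eps$, $G(1/r)\le\eps$ for $r>a$, and $G(b)=1$ if $b<\infty$. So $L\ge G$ implies (C1)--(C4).

\paragraph{Sufficiency}
Let $L$ be admissible. For finite $z\ge a$, define on $[a,b]$
\[
H_z(r)=\min\big\{\eps,\ L(1/r),\ s(\ln(z/r))^+\big\}.
\]
The integral $\int_a^bH_z$ is continuous in $z$ and vanishes at $z=a$. If $b<\infty$, it equals the integral in (C4) for large $z$. If $b=\infty$, it tends to infinity. So we can choose $z>a$ with $\int_a^bH_z=D$. Write $H=H_z$. This function is Lipschitz, and $0\le-H'(r)\le s/r$ almost everywhere.

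Let $n$ be the measure with density $-H'$ on $(a,b)$, an atom $\eps-H(a)$ at $a$, and, if $b<\infty$, an atom $H(b)$ at $b$. Its total mass is $\eps$, and
\[
\int r\,dn=a\eps+\int_a^bH=1-\eps.
\]
Thus $(1+r)\,n(dr)$ is a probability distribution of odds, and its average error is $\eps$. It defines an electorate $F\in\cF$. In state $\theta_B$, this electorate contributes mass $n(dr)$ at $X=1/r$ and mass $r\,n(dr)$ at $X=r$.

We check that $G\le L$. For $r\in(a,b]$ we have $G(1/r)=H(r)\le L(1/r)$, and $G$ vanishes below $1/b$. On $[1/a,a)$ we have $G=\eps\le L$ by (C2). On $[b,\infty)$ we have $G=1\le L$ by (C1). On $[a,b)$ the function $G$ is absolutely continuous, with slope $-rH'(r)\le s$. So it remains only to show that $G(a)\le L(a)$.

If $H(a)=\eps$, then $n$ has no atom at $a$, and $G(a)=\eps\le L(a)$. Otherwise, (C2) gives $H(a)=s\ln(z/a)$. Since $s\ln(z/r)$ falls at least as fast as the other two terms in the minimum, $H(r)=s(\ln(z/r))^+$ throughout. Then $G$ has slope exactly $s$ on $(a,\min\{z,b\})$ and equals 1 afterwards. If $G(a)>L(a)$, it follows that $1-G\le(1-L)^+$ on $[a,b)$, with strict inequality near $a$. Together with \eqref{eq:two}, this contradicts (C3).

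\paragraph{The Infimum}
The formula follows from Lemma~\ref{lem:cav}. Every line above $G$ has $t\ge0$ and $s\ge0$, and a line with $s=0$ can be given an arbitrarily small positive slope. \qed

\section{Appendix: Proof of Lemma \ref{lem:top}}\label{app:top}

\paragraph{Reduction to Two Accuracies}
Fix $F\in\cF$ and a signal, and let $v(q)$ be the share among voters with accuracy $q$. The point $(\mu,\int v\,dF)$ lies in the convex hull of the graph of $v$ over $[q_\ell,q_h]$, and hence in a triangle whose vertices are on the graph. The highest point of this triangle above $\mu$ is on an edge. So the signal does at least as well against $F_0$ or against some $F_{u,w}$ with $a\le u<\omega<w\le b$.

\paragraph{The Relevant Segments}
If $\kappa\ge\omega$, then $V_{F_0}(\kappa)=1$ and there is nothing to prove. Assume $\kappa<\omega$, and let $g=V_{F_0}/\eps$. This function is concave and nondecreasing, with $g(1/\omega)\ge1$ and $g(\omega)=1+\omega$. In particular, $g(x)\ge\omega x$ for $x\le1/\omega$.

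For $F_{u,w}$, the voters with odds $u$ account for a fraction
\[
\eta=\frac{1-\omega/w}{1-u/w}
\]
of the average error. This fraction is nondecreasing in both $u$ and $w$. The upper corners of the step function $G/\eps$ are among
\[
O=(0,0),\quad P_1=(1/w,1-\eta),\quad P_2=(1/u,1),\quad P=(u,1+\eta u),\quad P_3=(w,1+\omega).
\]
By Lemma~\ref{lem:cav}, $V_{F_{u,w}}(\kappa)/\eps$ is the greatest height at $\kappa$ of a segment joining two of these points. If $w=\infty$, then $P_1=O$, the point $P_3$ is absent, and we read $PP_3$ as the horizontal ray from $P$.

Since $w(1-\eta)\le\omega$ for finite $w$, all the points except possibly $P$ lie on or below the graph of $g$. In the limiting cases $u=\omega$ and $w=\omega$, so does $P$. It therefore suffices to consider a segment with endpoint $P$ whose height $f$ at $\kappa$ exceeds $g(\kappa)$. Let $u_0=\max\{a,\kappa\}$. We show that, without lowering $f$, we can either reach one of the limiting cases or move to $w=b$ and $u\in\{a,u_0\}$. This will prove part 1.

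\begin{enumerate}
\item \emph{Segment $OP$, with $\kappa\le u$.} Here $f=\kappa(1/u+\eta)$. This is nondecreasing in $w$, and at $w=b$ it is convex in $u\in[u_0,\omega]$. So it is maximized at an endpoint. This case covers $\kappa=u$, which we exclude below.

\item \emph{Segment $P_1P$, with $1/w\le\kappa<u$.} Suppose first that $\kappa\le1/\omega$. The point $P_1$ is on or below the line $x\mapsto\omega x$, and $f>g(\kappa)\ge\omega\kappa$. So $P$ is above that line, and $OP$ is at least as high as $P_1P$.

Now let $\kappa>1/\omega$, so that $f>g(\kappa)\ge1$. We have
\[
f-1=\eta\left[(1+u)\frac{\kappa-1/w}{u-1/w}-1\right].
\]
Both factors are positive and nondecreasing in $w$, so we may take $w=b$. If $b=\infty$, we are in case 1. Otherwise,
\[
f-1=\frac{b-\omega}{b-1}\left[\frac{(\kappa-1)b}{b-u}+\frac{\kappa b-1}{ub-1}\right].
\]
As a function of $u\in[u_0,\omega]$, this is convex if $\kappa\ge1$ and decreasing if $\kappa<1$. So it is maximized at an endpoint.

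\item \emph{Segment $P_2P$, with $1/u\le\kappa<u$.} Here
\[
f-1=\eta\,\frac{u(\kappa u-1)}{u^2-1}=\eta\left[\kappa-\frac1{u+1}-\frac{1-\kappa}{u^2-1}\right].
\]
If $\kappa\le1$, both factors are nonnegative and nondecreasing in $u$. Moving to $u=\omega$ shows that $f\le g(\kappa)$. If $\kappa>1$, we may take $w=b$. Then $f-1$ is a positive constant times the ratio of the positive convex function $u(\kappa u-1)/(u+1)$ to the positive concave function $(1-u/b)(u-1)$. It is thus quasi-convex on $[u_0,\omega]$, and maximized at an endpoint.

\item \emph{Segment $PP_3$, with $u<\kappa$.} With $y=1/(w-u)$,
\[
1+\omega-f=(\omega-u)(1+uy)\big(1-(\kappa-u)y\big).
\]
This is concave in $y$, so it is minimized at $w=\omega$ or at $w=b$. At $w=b$ it equals $(1-\kappa/b)(\omega-u)/(1-u/b)^2$. As the ratio of a positive affine function to a positive convex one, this is quasi-concave in $u\in[a,\kappa]$. So it is minimized at $u=a$ or at $u=\kappa=u_0$.
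\end{enumerate}

\paragraph{Part 2}
Let $\kappa=1$ and $G=G_{F_{a,b}}$. If $G(a)\ge a/2$, then the signal with $M\in\{0,a\}$ has share $G(a)/a\ge\frac12$.

Suppose that $G(a)<a/2$ and that $F_0$ is not manipulable. Case 4 does not occur, and case 3 gives at most $V_{F_0}(1)<\frac12$. Case 1 gives $G(a)/a<\frac12$. In case 2 the share is a weighted average of $G(1/b)$ and $G(a)$, so it is below $\frac12$ if $G(a)<\frac12$. If instead $G(a)\ge\frac12$, then $G(1/b)=(1-G(a))/b\le1/(2b)$. Thus $G(m)\le m/2$ at $m=1/b$ and $G(m)<m/2$ at $m=a$. Since $M=a$ has positive probability, the share is again below $\frac12$. \qed

\end{document}
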